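\documentclass{amsart}

\usepackage{a4wide,amssymb,mathrsfs}
\usepackage[arrow,matrix]{xy}

\numberwithin{equation}{section}
\newtheoremstyle{claim}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{ }
 {(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{prose}{\medskipamount}{\medskipamount}{}{}{\bfseries}{.}{ }
 {(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{claim}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{prose}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\def\A{{\mathbf A}}
\def\B{{\mathbf B}}
\def\ca{{\mathbf a}}
\def\cb{{\mathbf b}}
\def\F{{\mathbb F}}
\def\op{^{\mathrm{op}}}
\def\comp{\mathbin{\scriptstyle\Box}}
\def\xto#1{\xrightarrow{#1}}
\let\then\Rightarrow
\let\ge\geqslant
\let\le\leqslant
\DeclareMathOperator{\Aut}{Aut}
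\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Secondary resolutions and mapping cones]
{Secondary resolutions, mapping cones\\ and the Adams differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This paper gives a short proof of the theorem of Baues and Jibladze
\cite[7.3]{BJ} that the secondary differential of any secondary coresolution
of a spectrum is the Adams differential $d_2$, so that secondary $\Ext$ is the
E$_3$-term. An ordinary resolution can be cut into short exact sequences. We
show by one induction that a secondary coresolution, with all its tracks, can
be cut in the same way into mapping cone sequences, and that these form an
Adams resolution, see \ref{cut}. On this Adams resolution the two differentials
are given by the same formula, which proves the main result \ref{main}.

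The argument of \cite{BJ} first relates secondary to primary exactness (3.5
there), compares secondary resolutions by secondary chain maps (2.15), and
shows that the secondary differential is additive and independent of choices
(4.2). It then computes this differential on the Adams tower with the help of a
doubled tower obtained from the octahedral axiom. None of these steps is needed
here: primary exactness, additivity and independence of choices come out as
consequences. We use only the definition of a mapping cone and the elementary
facts on ordinary resolutions collected in section \ref{primary}. Later
treatments obtain the theorem, or a reformulation of it, within a larger
theory: algebras of left cubical balls \cite{BB}, 2-track algebras \cite{BF},
or synthetic spectra \cite{Chua}. The sources of the ideas used below are given
in \ref{sources} and \ref{toda}.

\section{Primary $\Ext$ and Adams resolutions}\label{primary}

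This section is classical and serves to fix notation. Let $\A$ be the stable
homotopy category, with morphism groups $[W,K]$. Write $H=H\F_p$, $H^*$ for mod
$p$ cohomology and $\mathscr A$ for the Steenrod algebra.

A spectrum is \emph{injective} if it is a retract of a product of spectra
$\Sigma^kH$, $k\in\mathbb Z$. A map $f$ is \emph{monic} if $H^*f$ is onto, and
\emph{epic} if $H^*f$ is one-to-one. Passing to products and retracts, one sees
that $[f,K]$ is then onto, respectively one-to-one, for all injective $K$.

Fix any full subcategory $\ca\subset\A$ which consists of injective spectra and
contains all $\Sigma^kH$. An \emph{$\ca$-coresolution} of $X$ is a complex
$0\to X\to A^0\to A^1\to\cdots$ in $\A$, with $A^n\in\ca$, which $[\_,K]$ makes
exact for all $K\in\ca$. It is equivalent to ask this of $H^*$, or of $[\_,K]$
for all injective $K$. One puts
$$
\Ext^n_{\ca\op}(X,Y)^m=H^n[\Sigma^mY,A^\bullet].
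$$
By the comparison theorem of relative homological algebra \cite{EM}, between
two coresolutions of $X$ by injectives there is a chain map under $X$, unique
up to chain homotopy. Hence these groups are canonically independent of the
coresolution, and of $\ca$.

\begin{Definition}\label{adams}
An \emph{Adams resolution} of $X$ is a sequence of exact triangles
$$
W_n\xto{i_n}A^n\xto{j_n}W_{n+1}\xto{q_n}\Sigma W_n,\qquad n\ge0,
$$
with $W_0=X$, $A^n$ injective and $i_n$ monic.
\end{Definition}

By the long exact cohomology sequence each $j_n$ is epic, and the $A^n$ with
differentials $i_{n+1}j_n$ form a coresolution of $X$. Mapping the suspensions
of $Y$ into the triangles gives the exact couple of the Adams spectral sequence,
with $E_2^{n,m}=H^n[\Sigma^mY,A^\bullet]$. By definition, its second
differential on the class of a cocycle $c:\Sigma^mY\to A^n$ is
\begin{equation}\label{d2}
d_2[c]=[i_{n+2}z]\quad\text{for any }z:\Sigma^{m+1}Y\to W_{n+2}
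\text{ with }q_{n+1}z=\Sigma(j_nc).
\end{equation}
This formula, with the cone triangles of section \ref{cones}, fixes our signs.
Other conventions for rotating and suspending triangles change $d_2$ only by a
sign depending on the bidegree.

All Adams resolutions of $X$ give the same $d_2$. Indeed, let a second one be
marked by primes, and put $f_0=1_X$. Given $f_n:W_n\to W'_n$, there is
$g_n:A^n\to A'^n$ with $g_ni_n=i'_nf_n$, as $i_n$ is monic. Complete
$(f_n,g_n)$ by $f_{n+1}$ to a morphism of triangles. The $g_n$ form a chain map
under $X$, so they induce the canonical isomorphism of E$_2$-terms. This
isomorphism commutes with $d_2$, because if $z$ serves for $c$ in \eqref{d2},
then $f_{n+2}z$ serves for $g_nc$.

\begin{Example}\label{canonical}
The unit maps $W_n\to A^n=H\wedge W_n$ define an Adams resolution of any $X$.
The spectra $\Sigma^{-n}W_n$ form the Adams fiber tower used in \cite{BJ}.
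Suppose that $X$ is of \emph{finite type}, meaning that $H^*X$ is bounded below
and finite dimensional in each degree. Then so are these $A^n$. For any
coresolution by injectives of finite type, $H^*A^\bullet$ is a free resolution
of $H^*X$ and $[Y,A^n]=\Hom_{\mathscr A}(H^*A^n,H^*Y)$ for all $Y$. Thus $H^*$
induces the usual isomorphism
\begin{equation}\label{e2}
H^n[\Sigma^mY,A^\bullet]\cong\Ext^n_{\mathscr A}(H^*X,H^*Y)^m,
\end{equation}
compatibly with chain maps under $X$.
\end{Example}

\begin{Remark}
In \cite{BJ}, $\ca$ is described as consisting of finite products of
Eilenberg-Mac Lane spectra, and the terms of the Adams tower are regarded as
objects of $\ca$. The latter calls in general for infinite products of finite
type. Both choices of $\ca$ are allowed here. With either one, a spectrum which
has an $\ca$-coresolution is of finite type in the above sense.
\end{Remark}

\section{Secondary coresolutions}

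We next recall the notions of \cite{BJ} which enter the theorem. They are
written out in the category of spectra rather than in its opposite.

Let $\B$ consist of the fibrant and cofibrant objects in a simplicial model
category of spectra. A \emph{track} $\theta:f\then f'$ between maps $W\to K$ of
$\B$ is a morphism in the fundamental groupoid of the Kan complex $\Map(W,K)$.
Composition in this groupoid is written $\comp$, from right to left, and
composition with maps is written by juxtaposition. The symbol $0$ stands for a
zero map and for its identity track. Composing any track with a zero map gives
$0$. From now on an equation between maps of $\B$ is strict, and $\simeq$
denotes homotopy. We identify, naturally in both variables,
$$
\Aut(0:W\to K)=\pi_1\Map(W,K)=[\Sigma W,K].
$$
For $\theta:f\then f'$ and $\beta:g\then0$ with $fg$ defined, the interchange
law reads
\begin{equation}\label{inter}
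f\beta=f'\beta\comp\theta g;\qquad\text{in particular }f\beta=\theta g
\text{ if }f'=0.
\end{equation}
Let $\cb\subset\B$ be the full track subcategory on the objects of $\ca$.

\begin{Definition}
An \emph{$X$-coaugmented secondary complex} $(A,d,\delta)$ consists of objects
$A^n$ of $\B$ with $A^{-1}=X$ and $A^n=*$ for $n<-1$, maps $d^n:A^n\to A^{n+1}$,
and tracks $\delta^n:d^{n+1}d^n\then0$, such that for all $n$
\begin{equation}\label{coh}
\delta^nd^{n-1}=d^{n+1}\delta^{n-1}.
\end{equation}
A \emph{$\cb$-cocycle} of degree $n$ is a map $u:A^n\to K$, $K\in\cb$, together
with a track $\mu:ud^{n-1}\then0$ satisfying $\mu d^{n-2}=u\delta^{n-2}$. It is
a \emph{$\cb$-coboundary} if there are $a:A^{n+1}\to K$ and
$\theta:u\then ad^n$ with $\mu=a\delta^{n-1}\comp\theta d^{n-1}$. The complex is
a \emph{$\cb$-coresolution} of $X$ if $A^n\in\cb$ for $n\ge0$ and each
$\cb$-cocycle is a $\cb$-coboundary.
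\end{Definition}

\begin{Definition}\label{secdif}
Given a $\cb$-coresolution of $X$, a map $c:\Sigma^mY\to A^n$ in $\B$ with
$n\ge0$, and a track $\gamma:0\then d^nc$, put
$$
\Gamma_{c,\gamma}=\delta^nc\comp d^{n+1}\gamma\ \in\
\Aut(0:\Sigma^mY\to A^{n+2})=[\Sigma^{m+1}Y,A^{n+2}].
$$
The \emph{secondary differential} is $d_{(2)}[c]=[\Gamma_{c,\gamma}]$.
\end{Definition}

We do not assume that this rule defines a map of $\Ext$ groups. That will be
part of \ref{main}.

\section{Mapping cones}\label{cones}

Let $i:W\to A$ be a map in $\B$. Form $C'=A\cup_i(W\wedge\Delta^1)$, where
$\Delta^1$ has base point 1 and is attached at 0, and choose a trivial
cofibration $C'\to C$ with $C$ fibrant. We call $C$ the \emph{cone} of $i$. It
comes with the inclusion $j:A\to C$ and the track $\alpha:ji\then0$ which runs
along $\Delta^1$. The map collapsing $A$ extends to a map $q$ from $C$ to a
fibrant model of $\Sigma W$, and $(i,j,q)$ is an exact triangle. By
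construction $qj=0$, and $q\alpha\in\Aut(0)=[\Sigma W,\Sigma W]$ is the
identity of $\Sigma W$.

\begin{Lemma}\label{cone}
Let $K$ and $Y$ be objects of $\B$.
\begin{itemize}
\item[a)] For $u:A\to K$ and $\mu:ui\then0$ there is $v:C\to K$ with $vj=u$ and
$v\alpha=\mu$.
\item[b)] For $v:C\to K$ and $\nu:vj\then0$ with $\nu i=v\alpha$ there is
$\eta:v\then0$ with $\eta j=\nu$.
\item[c)] For $w:Y\to W$ and $\gamma:0\then iw$, the element
$z=\alpha w\comp j\gamma$ of $[\Sigma Y,C]$ satisfies $qz=\Sigma w$.
\end{itemize}
\end{Lemma}

\begin{proof}
Restriction $\Map(C,K)\to\Map(C',K)$ is a trivial fibration. So vertices lift,
edges lift with prescribed ends, and in a) and b) we may work with $C'$.

For a), take $u$ on $A$ and a homotopy representing $\mu$ on $W\wedge\Delta^1$.

For b), choose a homotopy representing $\nu$. To extend it to a nullhomotopy of
$v$ on $C'$ is to fill in a square in $\Map(W,K)$. The two sides of this square
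which start at the corner $vji$ represent $\nu i$ and $v\alpha$, and the other
two are constant at $0$. Since $\nu i=v\alpha$, a filling exists.

For c), we have $qz=(q\alpha)w\comp(qj)\gamma=(q\alpha)w=\Sigma w$.
\end{proof}

\begin{Lemma}\label{cancel}
Let $e:V\to W$ be epic, let $K$ be injective and let $v:W\to K$. Tracks
$\eta,\eta':v\then0$ with $\eta e=\eta'e$ are equal.
\end{Lemma}

\begin{proof}
The loop $\eta'\comp\eta^{-1}$ lies in the kernel of
$[\Sigma W,K]\to[\Sigma V,K]$, which is zero.
\end{proof}

\section{Splices of Adams resolutions}

Consider an Adams resolution \emph{by cones}: each $i_n:W_n\to A^n$ is a monic
map in $\B$ with $A^n\in\cb$, and $W_{n+1}$ is its cone, with structure $j_n$,
$\alpha_n$, $q_n$. Put $A^{-1}=W_0=X$, $j_{-1}=1_X$, and $A^n=*$ for $n<-1$.
Then $j_n$ is epic for all $n\ge-1$.

\begin{Definition}
The \emph{splice} of this resolution consists of the objects $A^n$ with the
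maps and tracks
\begin{equation}\label{splice}
d^n=i_{n+1}j_n,\qquad\delta^n=i_{n+2}\alpha_{n+1}j_n\qquad(n\ge-1).
\end{equation}
\end{Definition}

For $n\ge0$ the formulas for $d^{n-2}$ and $\delta^{n-2}$ alone imply
\begin{equation}\label{universal}
\alpha_nj_{n-1}d^{n-2}=j_n\delta^{n-2}.
\end{equation}
For $n=0$ this is trivial, since $A^{-2}=*$. For $n\ge1$ it is the instance
$\alpha_n(j_{n-1}i_{n-1})=(j_ni_n)\alpha_{n-1}$ of \eqref{inter}, composed with
$j_{n-2}$.

\begin{Proposition}\label{cut}
Every $\cb$-coresolution $(A,d,\delta)$ of $X$ is equal to the splice of an
Adams resolution of $X$ by cones.
\end{Proposition}

\begin{proof}
We build the lower row of the diagram
$$
\xymatrix@R=1.5pc@C=1.5pc{
A^{n-1}\ar[rr]^{d^{n-1}}\ar[dr]_{j_{n-1}}
&&A^n\ar[rr]^{d^n}\ar[dr]_{j_n}
&&A^{n+1}\ar[rr]^{d^{n+1}}&&A^{n+2}\\
&W_n\ar[ur]_{i_n}&&W_{n+1}\ar@{-->}[ur]_{i_{n+1}}
}
$$
from left to right. The hypothesis at stage $n$ is that we have monic maps
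$i_0,\dots,i_n$, each after the first defined on the cone of its predecessor;
that \eqref{splice} holds up to $d^{n-1}$ and $\delta^{n-2}$; and that we have a
track
$$
\eta_n:d^ni_n\then0\quad\text{with}\quad\eta_nj_{n-1}=\delta^{n-1}.
$$
For $n=0$ take $i_0=d^{-1}$ and $\eta_0=\delta^{-1}$. Any map $X\to\Sigma^kH$,
with the trivial track, is a $\cb$-cocycle of degree $-1$. It therefore factors
through $i_0$ up to homotopy, so $i_0$ is monic.

Given stage $n$, let $W_{n+1}$ be the cone of $i_n$. By \ref{cone}~a) there is
$i_{n+1}:W_{n+1}\to A^{n+1}$ with
$$
i_{n+1}j_n=d^n,\qquad i_{n+1}\alpha_n=\eta_n.
$$
This gives \eqref{splice} for $d^n$ and $\delta^{n-1}$.

To see that $i_{n+1}$ is monic, let $v:W_{n+1}\to\Sigma^kH$. By
\eqref{universal} the pair $(vj_n,v\alpha_nj_{n-1})$ is a $\cb$-cocycle. Hence
$vj_n\simeq ad^n=ai_{n+1}j_n$ for some $a$. Since $j_n$ is epic,
$v\simeq ai_{n+1}$.

It remains to find $\eta_{n+1}$. Equation \eqref{coh} now reads
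$$
\delta^ni_nj_{n-1}=d^{n+1}i_{n+1}\alpha_nj_{n-1},
$$
and by \ref{cancel} we may cancel $j_{n-1}$. What is left is the hypothesis of
\ref{cone}~b) for the map $d^{n+1}i_{n+1}$ and the track $\delta^n$. So there is
$\eta_{n+1}:d^{n+1}i_{n+1}\then0$ with $\eta_{n+1}j_n=\delta^n$.
\end{proof}

The converse, a case of \cite[6.9]{BJ}, plays no part in the proof of
\ref{main}. We include a direct argument because it shows that
$\cb$-coresolutions exist whenever $\ca$ contains the spectra $A^n$ of
\ref{canonical}.

\begin{Proposition}
The splice of an Adams resolution of $X$ by cones is a $\cb$-coresolution.
\end{Proposition}

\begin{proof}
Composing \eqref{universal} with $i_{n+1}$ gives the equations \eqref{coh}. Let
$(u,\mu)$ be a $\cb$-cocycle of degree $n$. For $n<-1$ there is nothing to
prove, and for $n=-1$ it is a coboundary because $i_0$ is monic.

For $n\ge0$ we have $\mu=\eta j_{n-1}$ for some $\eta:ui_n\then0$. This is clear
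if $n=0$. If $n\ge1$, cancelling $j_{n-2}$ from the cocycle condition gives
$\mu i_{n-1}=ui_n\alpha_{n-1}$, and \ref{cone}~b) applies. Now \ref{cone}~a)
yields $v$ with $vj_n=u$ and $v\alpha_n=\eta$. As $i_{n+1}$ is monic, there are
a map $a$ and a track $\theta:v\then ai_{n+1}$. By \eqref{inter},
$$
\mu=v\alpha_nj_{n-1}=ai_{n+1}\alpha_nj_{n-1}\comp\theta j_ni_nj_{n-1}
=a\delta^{n-1}\comp(\theta j_n)d^{n-1},
$$
so $a$ and $\theta j_n$ exhibit $(u,\mu)$ as a coboundary.
\end{proof}

\begin{Remark}\label{sources}
The formulas \eqref{splice} are those of \cite[6.2]{BJ}, where an earlier proof
that Adams resolutions give secondary complexes is attributed to B.~Richter.
What we add is \ref{cut}, which says that there are no other secondary
coresolutions. Building a tower from a complex by iterated cones is a classical
method; see \cite[Appendix]{GH} for strict complexes and Postnikov systems, and
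\cite{Ariotta} for complexes with all higher coherences. In \ref{cut} exactness
takes the place of the higher coherences, through \ref{cancel}. Factoring the
differentials of a complex through two-dimensional kernels or cokernels is also
familiar from the homological algebra of categorical groups, cf.\
\cite[3.4]{Dupont}.
\end{Remark}

\section{The secondary differential and the $\mathrm E_3$ term}

We can now compare \ref{secdif} with \eqref{d2}.

\begin{Theorem}\label{main}
Let $X$ and $Y$ be spectra and let $(A,d,\delta)$ be any $\cb$-coresolution of
$X$. Then its image in $\A$ is an $\ca$-coresolution, each $\Gamma_{c,\gamma}$
is a cocycle, and $[\Gamma_{c,\gamma}]=d_2[c]$ in the E$_2$-term of the Adams
spectral sequence. Hence $d_{(2)}$ is a well defined homomorphism, independent
of the coresolution. For $X$ of finite type the diagram
$$
\xymatrix@C=3pc{
\Ext^n_{\ca\op}(X,Y)^m\ar[r]^-{d_{(2)}}\ar[d]_\cong
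&\Ext^{n+2}_{\ca\op}(X,Y)^{m+1}\ar[d]^\cong\\
\Ext^n_{\mathscr A}(H^*X,H^*Y)^m\ar[r]^-{d_2}
&\Ext^{n+2}_{\mathscr A}(H^*X,H^*Y)^{m+1},
}
$$
with vertical maps \eqref{e2}, commutes for all $n$ and $m$.
\end{Theorem}

In particular $d_{(2)}$ has square zero, and the secondary $\Ext$ groups
$\Ext^n_\cb(X,Y)^m=\ker d_{(2)}/\im d_{(2)}$ are the groups $E_3^{n,m}$.

\begin{proof}
By \ref{cut} the complex $(A,d,\delta)$ is the splice of an Adams resolution.
So its image in $\A$ is an $\ca$-coresolution, and by section \ref{primary} we
may compute $d_2$ from this Adams resolution. Take $c:\Sigma^mY\to A^n$ and
$\gamma:0\then d^nc=i_{n+1}(j_nc)$. By \eqref{splice},
$$
\Gamma_{c,\gamma}=\delta^nc\comp d^{n+1}\gamma=i_{n+2}z,
\qquad\text{where}\quad z=\alpha_{n+1}(j_nc)\comp j_{n+1}\gamma.
$$
By \ref{cone}~c) we have $q_{n+1}z=\Sigma(j_nc)$. Thus by \eqref{d2} the element
$i_{n+2}z$ is a cocycle representing $d_2[c]$. The remaining assertions follow,
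since $d_2$ is a homomorphism independent of the Adams resolution, and the
bottom row of the diagram is $d_2$ transported along \eqref{e2}.
\end{proof}

\begin{Remark}\label{toda}
The element $z$ is a coextension in the sense of Toda \cite[Chapter I]{Toda}.
The description of Adams differentials by higher order operations goes back to
Maunder \cite{Maunder}. For a given Adams resolution, Christensen and Frankland
\cite[4.1]{CF} express $d_2$ by Toda brackets in a triangulated category, and
the last displayed formula is a version of this with tracks. They do not treat
secondary coresolutions, but their introduction suggests relating the two
approaches by turning nullhomotopies into extensions over cofibers, which is
what \ref{cut} does. Since our argument needs cones, it does not replace the
general theory of secondary $\Ext$ in additive track categories developed in
\cite{BJ}.
\end{Remark}

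\end{document}
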